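\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\asdimAN}{asdim_{AN}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title{Classical small cancellation groups of infinite\\ Assouad-Nagata dimension and compression zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
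\maketitle

\begin{abstract}
For every $p$ we construct a finitely generated $C(p)$--$T(4)$ group which has asymptotic dimension at most 2, infinite Assouad-Nagata dimension, and Hilbert compression exponent 0. Thus Sledd's bound on the Assouad-Nagata dimension of $C'(1/6)$ groups has no analogue for $C(6)$ or $C(4)$--$T(4)$ groups. This answers the Assouad-Nagata part of a question of Blufstein, Chepoi, Gui and Osajda. The proof shows that every metric which a finitely generated group can induce on an infinite cyclic subgroup is already induced, up to bi-Lipschitz equivalence, by a $C(p)$--$T(4)$ group.
\end{abstract}

\section{Introduction}

Gromov's asymptotic dimension $\asdim(G)$ of a finitely generated group \cite{Gromov} measures how few members of a uniformly bounded cover need to meet a ball of radius $r$. The Assouad-Nagata dimension $\asdimAN(G)$, which goes back to \cite{Assouad}, asks in addition that the members of the cover have diameter $O(r)$. This linear bound has strong consequences: if $\asdimAN(G)$ is finite, then the asymptotic cones of $G$ are finite-dimensional \cite{Dydak_Higes} and $G$ has Hilbert compression exponent 1 \cite{Gal}.

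Sledd \cite{Sledd1} proved that $\asdimAN(G)\leq 2$ for all finitely generated $C'(1/6)$ groups, including the infinitely presented ones. One would like to know whether something similar holds under the three classical non-metric conditions $C(6)$, $C(4)$--$T(4)$ and $C(3)$--$T(6)$. Blufstein, Chepoi, Gui and Osajda recently showed that $C(3)$--$T(6)$ groups have finite Assouad-Nagata dimension. They asked whether classical $C(6)$ and $C(4)$--$T(4)$ groups have finite asymptotic, or Assouad-Nagata, dimension \cite[Question 5.2]{BCGO}.

We show that for Assouad-Nagata dimension the answer is negative, and that it remains negative however large the number of pieces is required to be. Control functions and the compression function $\rho_f$ are defined in Section \ref{dimPrelims}.

\begin{introtheorem}\label{mainThm}
Let $p$ be a positive integer and let $\varphi:\R^+\to\R^+$ be nondecreasing. There is a group $G$, given by a $C(p)$--$T(4)$ presentation on five generators, such that $\asdim(G)\leq 2$ and the following hold.
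\begin{enumerate}[label=\normalfont(\alph*)]
\item $\asdimAN(G)=\infty$. Moreover, for every $n$, every $n$-dimensional control function $D$ of $G$ satisfies $D(r)\geq\varphi(r)$ for all sufficiently large $r$.
\item For every $q\in[1,\infty)$, every Lipschitz map $f:G\to L^q$ satisfies $\rho_f(t)=O(\log t)$. In particular, the Hilbert compression exponent of $G$ is $0$, and so is each $L^q$ compression exponent.
\item Every asymptotic cone of $G$ contains a bi-Lipschitz copy of $\ell^\infty$, and hence of every separable metric space.
\end{enumerate}
\end{introtheorem}

So of the three non-metric conditions, exactly one forces finite Assouad-Nagata dimension. For the other two, the consequences of finite Assouad-Nagata dimension mentioned above fail as well.

Groups of asymptotic dimension 2 and compression exponent 0 were first constructed by Arzhantseva, Dru\c tu and Sapir \cite{ADS}, and \emph{graphical} small cancellation groups can contain expanders isometrically \cite{Osajda}. What is new in Theorem \ref{mainThm} is that such behavior occurs within classical small cancellation theory. Our presentations are in fact close to being metric: each relator is a word from a $C'(1/p)$ family, preceded by a power of one extra generator $x$. All of the geometry in Theorem \ref{mainThm} is found in the cyclic subgroup $\langle x\rangle$, whose metric we are able to prescribe.

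\begin{introtheorem}\label{embeddingThm}
Let $p$ be a positive integer and let $\|\cdot\|$ be a norm on the group $\Z$ whose balls grow at most exponentially. There are a group $G$, given by a $C(p)$--$T(4)$ presentation on five generators, an element $x\in G$, and a constant $C\geq 1$, such that the word length in $G$ satisfies
\[
C^{-1}\|n\|\leq |x^n|_G\leq C\|n\| \qquad\text{for all } n\in\Z .
\]
The group $G$ is an amalgamated product of two finitely generated free groups, and $\asdim(G)\leq 2$.
\end{introtheorem}

The growth assumption is necessary for $\|\cdot\|$ to be induced by any finitely generated group at all, and Olshanskii \cite{Olshanskii} showed that it is sufficient. Theorem \ref{embeddingThm} says that the condition $C(p)$--$T(4)$ imposes no further restriction. That cyclic subgroups of $C(p)$ groups can be distorted was already used by Gruber \cite{Gruber} to distinguish them from $C'(1/6)$ groups.

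The lower bound in Theorem \ref{embeddingThm} comes from a signed count of relators, of the kind used by Sledd in \cite{Sledd2}. To deduce Theorem \ref{mainThm}, we place high-dimensional grids and abelian expanders inside $\Z$. Invariant metrics on $\Z$ of infinite Assouad-Nagata dimension were found by Higes \cite{Higes}. Abelian Cayley graphs were used to obstruct compression by Austin \cite{Austin}, and subgroups with prescribed metrics by Olshanskii and Osin \cite{Olshanskii_Osin}. The logarithm in Theorem \ref{mainThm}(b) arises because $k$ chosen powers of $x$ can all be given length $O(\log k)$, while $k$ generators suffice to build an expander in $\Z$ whose diameter is of order $k$.

We do not settle the asymptotic dimension part of \cite[Question 5.2]{BCGO} for arbitrary $C(6)$ groups, and our examples say nothing about CAT(0) groups. They are infinitely presented, as they must be when $p\geq 7$, since finitely presented $C(7)$ groups are hyperbolic and therefore have finite Assouad-Nagata dimension. We do show that finitely presented $C(p)$ groups have no control function in common (Corollary \ref{nonUniform}).

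In Sections \ref{dimPrelims} and \ref{scPrelims} we collect what we need about dimension, compression and small cancellation. In Section \ref{cyclic} we prove Theorem \ref{embeddingThm}. In Section \ref{norms} we construct norms on $\Z$ that contain grids and expanders. In Section \ref{mainProof} we prove Theorem \ref{mainThm}, and show that a cyclic subgroup cannot force a compression bound much stronger than the one in part (b).

\section{Preliminaries on dimension and compression}\label{dimPrelims}

A finitely generated group $G$ carries the left-invariant word metric $d_G$ of a finite generating set, and $|g|_G=d_G(1,g)$. The length of a word $w$ is $|w|$, and the cardinality of a set $S$ is $\# S$.

\begin{definition}
Let $X$ be a metric space and let $n\geq0$ be an integer. A function $D:\R^+\to\R^+$ is an \emph{$n$-dimensional control function} of $X$ if, for each $r>0$, there is a cover of $X$ by sets of diameter at most $D(r)$ such that each open ball of radius $r$ meets at most $n+1$ of them. We write $\asdim(X)\leq n$ if $X$ has an $n$-dimensional control function, and $\asdimAN(X)\leq n$ if it has one of the form $D(r)=\alpha r+\beta$.
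\end{definition}

\begin{definition}[\cite{Guentner_Kaminker}]
The \emph{compression function} of a Lipschitz map $f$ from a metric space $X$ to a Banach space $B$ is
\[
\rho_f(t)=\inf\{\|f(y)-f(y')\|_B \mid d(y,y')\geq t\}.
\]
The \emph{$L^q$ compression exponent} of an infinite finitely generated group $G$ is the supremum of all $\alpha\geq0$ for which some Lipschitz map $f:G\to L^q$ and some $c>0$ satisfy $\rho_f(t)\geq ct^\alpha$ for large $t$. For $q=2$ it is called the \emph{Hilbert compression exponent}.
\end{definition}

We bound dimension from above using the following theorem, in which nothing is assumed about the edge groups.

\begin{theorem}[Bell--Dranishnikov \cite{Bell_Dranishnikov}]\label{BD}
Let $G$ be the fundamental group of a finite graph of groups whose vertex groups are finitely generated and have asymptotic dimension at most $n$. Then $\asdim(G)\leq n+1$.
\end{theorem}

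For lower bounds we use a discrete form of Lebesgue's covering theorem.

\begin{lemma}\label{Lebesgue}
Give $Q=\{0,\ldots,L\}^j$ the $\ell^\infty$ metric, and let $\mathcal V$ be a cover of $Q$ by sets of diameter less than $L$. Then some subset of $Q$ of diameter at most $1$ meets at least $j+1$ members of $\mathcal V$.
\end{lemma}

\begin{proof}
The closed $\frac12$-neighborhoods in $[0,L]^j$ of the members of $\mathcal V$ form a finite closed cover of this cube, and none of them meets two opposite faces. By Lebesgue's covering theorem \cite[Chapter IV]{Hurewicz_Wallman}, some point lies in $j+1$ of them. The points of $Q$ at distance at most $\frac12$ from that point form the required subset.
\end{proof}

\begin{definition}
A \emph{norm} on $\Z$ is a function $\|\cdot\|:\Z\to[0,\infty)$ which vanishes only at $0$ and satisfies $\|-n\|=\|n\|$ and $\|n+n'\|\leq\|n\|+\|n'\|$. It defines the metric $\|n-n'\|$. Its balls \emph{grow at most exponentially} if there is a positive integer $\kappa$ such that
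\begin{equation}\label{growth}
\#\{n\in\Z \mid \|n\|\leq r\}\leq 2^{\kappa r}\qquad\text{for all } r\geq1 .
\end{equation}
\end{definition}

\section{Preliminaries on small cancellation}\label{scPrelims}

Let $R$ be a set of nonempty cyclically reduced words in a free group $F$, and let $R_*$ be the set of all cyclic shifts of these words and of their inverses. A \emph{piece} is a nonempty common prefix of two distinct elements of $R_*$. The inverse of a piece is again a piece.

\begin{definition}
The set $R$ satisfies
\begin{itemize}
\item $C'(\lambda)$ if $|P|<\lambda|r|$ whenever a piece $P$ is a prefix of $r\in R_*$;
\item $C(p)$ if no element of $R_*$ is a concatenation of fewer than $p$ pieces;
\item $T(4)$ if, whenever no two of $r_1,r_2,r_3\in R_*$ are mutually inverse, at least one of the concatenations $r_1r_2$, $r_2r_3$, $r_3r_1$ is reduced.
\end{itemize}
\end{definition}

A word is \emph{positive} if it contains no inverses of generators. A set $R$ of positive words always satisfies $T(4)$. Indeed, among three elements of $R_*$, two are both positive or both inverses of positive words, and their concatenation in either order is reduced.

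We need two standard facts about metric presentations. In both, $N$ is the normal closure of $R$ in $F$.

\begin{lemma}\label{Dehn}
Suppose that $R$ satisfies $C'(1/7)$. Then every word $w$ representing an element of $N$ is equal in $F$ to a product of conjugates of words $r_1^{\pm1},\ldots,r_k^{\pm1}$ with $r_i\in R$ and $\sum_i|r_i|\leq 7|w|$.
\end{lemma}

\begin{proof}
We induct on $|w|$, and may assume that $w$ is reduced and nonempty. By Greendlinger's lemma \cite[Theorem V.4.4]{Lyndon_Schupp}, $w$ has a subword $s$ such that $st\in R_*$ for some word $t$ and $|s|>\frac47|st|$. Replacing $s$ by $t^{-1}$ multiplies $w$ by a conjugate of $(st)^{-1}$, and shortens it by more than $\frac17|st|$.
\end{proof}

\begin{lemma}\label{signedCount}
Suppose that $R$ satisfies $C'(1/6)$, that no element of $R$ is a proper power, and that no element of $R$ is a cyclic shift of another element or of its inverse. Then every function $R\to\Z$ extends to a homomorphism $\theta:N\to\Z$ which is invariant under conjugation by $F$.
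\end{lemma}

\begin{proof}
Under these hypotheses the presentation 2-complex is aspherical \cite{CCH}. Let $K$ be its universal cover. Since $H_2(K)=0$ and $H_1(K)=0$, the boundary map $C_2(K)\to H_1(K^{(1)})=N/[N,N]$ is an isomorphism. Thus $N/[N,N]$ is a free $\Z[F/N]$-module with basis $R$. Its group of coinvariants $N/[F,N]$ is therefore free abelian with basis $R$.
\end{proof}

\section{Cyclic subgroups with prescribed metric}\label{cyclic}

In this section we prove Theorem \ref{embeddingThm}. Since $C(p+1)$ implies $C(p)$, we may assume that $p\geq7$. Put $m=10p$.

\subsection{A family of words}

Let $w=\epsilon_1\cdots\epsilon_\ell$ be a nonempty string of zeros and ones. Define positive words in the letters $a,b$ by
\[
B_j(w)=ab^{2j+\epsilon_1}\,ab^{2j+\epsilon_2}\cdots ab^{2j+\epsilon_\ell}\quad(1\leq j\leq m),\qquad U(w)=B_1(w)B_2(w)\cdots B_m(w).
\]
We call the factors $ab^{2j+\epsilon_i}$ the \emph{syllables} of $U(w)$, and the factors $B_j(w)$ its \emph{blocks}. Each block has length at most $(2m+2)\ell$, and
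\begin{equation}\label{lengths}
m(m+2)\ell\leq|U(w)|\leq m(m+3)\ell .
\end{equation}

\begin{lemma}\label{unique}
Let $P$ be a subword of $U(w)$ with $|P|\geq|U(w)|/p$. Then $P$ occurs in only one position in $U(w)$, and it does not occur in $U(w')$ for any $w'\neq w$.
\end{lemma}

\begin{proof}
By \eqref{lengths} we have $|P|\geq10(m+2)\ell>5(2m+2)\ell$. So $P$ meets at least six blocks of $U(w)$, and contains four consecutive blocks $B_{j-1}(w),\ldots,B_{j+2}(w)$.

Consider any occurrence of $P$ in a word $U(w')$. Each syllable of the first three of these blocks begins with $a$ and is followed by $a$ within $P$, so it is a whole syllable of $U(w')$. The exponent of a syllable determines the index of its block. Hence the copy of $B_j(w)$ lies in the $j$-th block of $U(w')$, with a syllable of block $j-1$ directly before it and a syllable of block $j+1$ directly after it. It is therefore the whole of $B_j(w')$. This gives $w'=w$ and fixes the position of $P$.
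\end{proof}

\subsection{The presentation}

Let $\|\cdot\|$ be a norm satisfying \eqref{growth}. Its unit ball is finite, so its nonzero values are bounded away from $0$, and $\kappa\lceil\|\cdot\|\rceil$ is a bi-Lipschitz equivalent norm. After passing to this norm we may assume that $\|\cdot\|$ is integer-valued, and that at most $2^\ell$ integers have norm $\ell$ for each $\ell\geq1$. We can then choose pairwise distinct binary strings $w_1,w_2,\ldots$ with $|w_n|=\|n\|$.

Let $u_n=U(w_n)$, and let $u_n'$ be the same word written in two new letters $a',b'$. Define
\[
G=\langle\, x,a,b,a',b' \mid x^nu_nu_n'\ \ (n\geq1)\,\rangle .
\]
We write $R=\{x^nu_nu_n'\mid n\geq1\}$ for the set of relators, and $\bar R=\{u_nu_n'\mid n\geq1\}$ for the set of words obtained from them by deleting $x$.

\begin{lemma}\label{conditions}
The set $R$ satisfies $C(p)$--$T(4)$. The set $\bar R$ satisfies $C'(1/p)$ and the hypotheses of Lemma \ref{signedCount}.
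\end{lemma}

\begin{proof}
Let $P$ be a piece for $R$ which is a prefix of a cyclic shift $r$ of $x^nu_nu_n'$. Then $P$ is also a prefix of some $r^*\in R_*$ with $r^*\neq r$. As $P$ is positive, $r^*$ is a cyclic shift of $x^ku_ku_k'$ for some $k$.

Let $P_0$ be a maximal subword of $P$ in the letters $a,b$. Reading $P$ in $r$ gives an occurrence of $P_0$ in $u_n$, and reading it in $r^*$ gives an occurrence of $P_0$ in $u_k$. If $k=n$ and the two occurrences had the same position, we would have $r=r^*$. So $|P_0|<|u_n|/p$ by Lemma \ref{unique}. The same bound holds for maximal subwords of $P$ in the letters $a',b'$.

In particular, $P$ contains neither all of $u_n$ nor all of $u_n'$, so it has at most one maximal subword of each of the two kinds. Thus $P$ contains fewer than $2|u_n|/p$ letters different from $x$. The relator contains $2|u_n|$ such letters, so no cyclic shift of it, or of its inverse, is a concatenation of $p$ or fewer pieces. This proves $C(p)$, and $T(4)$ holds because the relators are positive.

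The same argument with $x$ deleted shows that every piece for $\bar R$ which occurs in the cyclic word $u_nu_n'$ has length less than $2|u_n|/p=|u_nu_n'|/p$. This is $C'(1/p)$. Finally, the cyclic word $u_nu_n'$ has exactly one maximal subword in the letters $a,b$, namely $u_n$. So it is not a proper power, and it determines $n$.
\end{proof}

\begin{lemma}\label{amalgam}
The group $G$ is an amalgamated product of the free groups $F(x,a,b)$ and $F(a',b')$, and $\asdim(G)\leq2$.
\end{lemma}

\begin{proof}
By Lemma \ref{unique}, a common prefix or suffix of $u_n$ and $u_k$, with $n\neq k$, has length less than one seventh of that of either word. Hence, in a formally reduced product of words $u_n^{\pm1}$, the middle part of each factor survives free reduction. So the $u_n$ freely generate a subgroup of $F(a,b)$, and the $u_n'$ freely generate a subgroup of $F(a',b')$. The elements $x^nu_n$ are mapped to the $u_n$ by the homomorphism which kills $x$, so they freely generate a subgroup of $F(x,a,b)$.

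The presentation of $G$ identifies $x^nu_n$ with $(u_n')^{-1}$ for all $n$, so it presents the product of $F(x,a,b)$ and $F(a',b')$ amalgamated along these subgroups. Free groups have asymptotic dimension $1$, and Theorem \ref{BD} applies.
\end{proof}

\subsection{The length of a power of $x$}

\begin{proposition}\label{metric}
For every $n\in\Z$,
\[
\frac{\|n\|}{\|1\|+7}\leq|x^n|_G\leq2m(m+3)\|n\| .
\]
\end{proposition}

\begin{proof}
For $n\geq1$ we have $x^n=(u_nu_n')^{-1}$ in $G$, so the upper bound follows from \eqref{lengths}.

For the lower bound, let $F=F(a,b,a',b')$ and $\hat F=F*\langle x\rangle$. Let $\pi:\hat F\to F$ be the homomorphism which deletes $x$, and let $e:\hat F\to\Z$ be the exponent sum of $x$. Let $N$ be the normal closure of $\bar R$ in $F$. By Lemmas \ref{signedCount} and \ref{conditions}, there is a homomorphism $\theta:N\to\Z$, invariant under conjugation by $F$, such that $\theta(u_ku_k')=k$ for all $k\geq1$. Define
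\[
\Theta:\pi^{-1}(N)\to\Z,\qquad\Theta(g)=e(g)-\theta(\pi(g)).
\]
This homomorphism is invariant under conjugation by $\hat F$, and $\Theta(x^ku_ku_k')=k-k=0$. Therefore $\Theta$ vanishes on the kernel of $\hat F\to G$, which is contained in $\pi^{-1}(N)$.

Now let $W$ be a word representing $x^n$ in $G$. Then $Wx^{-n}$ lies in this kernel, so $\pi(W)\in N$ and
\[
n=e(W)-\theta(\pi(W)).
\]
By Lemma \ref{Dehn}, $\pi(W)$ is a product of conjugates of words $(u_{k_i}u_{k_i}')^{\sigma_i}$, where $\sigma_i=\pm1$ and $\sum_i|u_{k_i}u_{k_i}'|\leq7|W|$. It follows that $n=e(W)-\sum_i\sigma_ik_i$. Since $\|k\|=|w_k|\leq|u_ku_k'|$ for every $k\geq1$, we obtain
\[
\|n\|\leq|e(W)|\cdot\|1\|+\sum_i\|k_i\|\leq(\|1\|+7)|W| . \qedhere
\]
\end{proof}

Lemma \ref{conditions}, Lemma \ref{amalgam} and Proposition \ref{metric} together prove Theorem \ref{embeddingThm}.

\section{Norms on the integers}\label{norms}

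In this section, a \emph{generating set} is a finite symmetric subset $S$ of $\Z\smallsetminus\{0\}$ which contains $1$. We write $d_S$ for the word metric that it defines on $\Z$. We first show that a single norm can contain rescaled finite parts of many such word metrics, provided that each scale factor is at least logarithmic in the number of generators. We then choose the word metrics.

\subsection{Combining word metrics}

\begin{lemma}\label{combine}
For each $i\geq1$, let $S_i$ be a generating set, let $Y_i\subset\Z$ be a finite set with at least two elements, and let $r_i$ be a positive integer with $\#S_i\leq2^{r_i}$. Assume that no integer occurs more than twice among the $r_i$. Then there are a norm $\|\cdot\|$ on $\Z$ whose balls grow at most exponentially, and positive integers $M_i$, such that
\[
\|M_iy-M_iy'\|=r_i\,d_{S_i}(y,y')\qquad\text{for all } i\geq1 \text{ and } y,y'\in Y_i .
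\]
\end{lemma}

\begin{proof}
Put $P_i=\max S_i$ and $\Delta_i=r_i\diam(Y_i,d_{S_i})\geq1$. Define
\[
M_1=1,\qquad M_{i+1}=3P_i(\Delta_i+\Delta_{i+1})M_i .
\]
Call the integers $M_is$ with $s\in S_i$ the \emph{terms of level $i$}, and give each of them weight $r_i$. Let $\|n\|$ be the least total weight of an expression of $n$ as a sum of terms. This is a norm, and it is finite because $1$ is a term of level $1$.

At most $2\cdot2^h\leq4^h$ terms have weight $h$. A positive integer $h$ is an ordered sum of positive integers in $2^{h-1}$ ways, so at most $8^h$ sequences of terms have total weight $h$. This gives \eqref{growth} with $\kappa=4$.

Fix $i$ and $y,y'\in Y_i$. Using only terms of level $i$ we get $\|M_i(y-y')\|\leq r_id_{S_i}(y,y')\leq\Delta_i$. For the reverse inequality, take an expression of $M_i(y-y')$ of least weight. It has at most $\Delta_i$ terms. Group them as
\[
M_i(y-y')=\Sigma_-+M_i\sigma+\Sigma_+,
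\]
where $\Sigma_-$, $M_i\sigma$ and $\Sigma_+$ are the sums of the terms of level less than, equal to, and greater than $i$.

Since $M_i$ divides $\Sigma_+$, it divides $\Sigma_-$. If $i>1$, then $|\Sigma_-|\leq\Delta_iP_{i-1}M_{i-1}<M_i$, because the sequence $P_hM_h$ is increasing. So $\Sigma_-=0$, which is also true when $i=1$. Next, $|y-y'|\leq P_i\Delta_i$ and $|\sigma|\leq P_i\Delta_i$, so $|\Sigma_+|\leq2P_i\Delta_iM_i<M_{i+1}$. As $M_{i+1}$ divides $\Sigma_+$, we get $\Sigma_+=0$. Thus $\sigma=y-y'$, and the expression has at least $d_{S_i}(y,y')$ terms of level $i$.
\end{proof}

\subsection{Grids}

\begin{lemma}\label{grids}
For all positive integers $j$ and $L$, there is a generating set $S$ with $\#S\leq3^j$ such that $(\Z,d_S)$ contains an isometric copy of $\{0,\ldots,L\}^j$ with the $\ell^\infty$ metric.
\end{lemma}

\begin{proof}
Define a homomorphism $\iota:\Z^j\to\Z$ by $\iota(z)=\sum_{i=1}^jz_i(2L+1)^{i-1}$. If $z\neq0$ and $\iota(z)=0$, then the first nonzero coordinate of $z$ is divisible by $2L+1$. So $\iota(z)\neq0$ whenever $0<\|z\|_\infty\leq2L$.

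Let $S=\iota(\{-1,0,1\}^j)\smallsetminus\{0\}$, and let $z,z'\in\{0,\ldots,L\}^j$. Clearly $h:=d_S(\iota(z),\iota(z'))\leq\|z-z'\|_\infty\leq L$. On the other hand, $\iota(z-z')=\iota(v)$ for some $v$ with $\|v\|_\infty\leq h$. Then $\|z-z'-v\|_\infty\leq2L$, so $z-z'=v$ and $\|z-z'\|_\infty\leq h$.
\end{proof}

\subsection{Expanders}

Random Cayley graphs of $\Z/N$ with $O(\log N)$ generators are expanders, by Alon and Roichman \cite{Alon_Roichman}. We realize them inside $\Z$ by making $N$ itself a generator. The passage to $L^q$ below is Matou\v sek's extrapolation argument \cite{Matousek}. We include both arguments, since it matters that the constants do not depend on the degree.

\begin{lemma}\label{expanders}
Let $k\geq2$ and $Y=\{0,\ldots,2^k-1\}$. There is a generating set $S$ with $\#S\leq20k$ which has the following property. For every $q\in[1,\infty)$ and every $\Lambda$-Lipschitz map $f:(Y,d_S)\to L^q$, there are $y,y'\in Y$ with
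\[
d_S(y,y')>\frac k{50}\qquad\text{and}\qquad\|f(y)-f(y')\|_q\leq32q\Lambda .
\]
\end{lemma}

\begin{proof}
Let $N=2^k$, and write $\oplus$ for addition modulo $N$ on $Y$. Choose $t_1,\ldots,t_{8k}\in Y$ independently and uniformly at random, and put
\[
\lambda_s=\frac1{8k}\sum_{i=1}^{8k}\cos\frac{2\pi st_i}N\qquad(1\leq s\leq N-1).
\]
Each summand has mean $0$ and lies in $[-1,1]$. By Hoeffding's inequality, $\lambda_s\geq\frac12$ with probability at most $e^{-k}$. Since $Ne^{-k}<1$, we can fix the $t_i$ so that $\lambda_s<\frac12$ for all $s$. Let
\[
S=\{\pm1,\pm N,\pm t_1,\ldots,\pm t_{8k}\}\smallsetminus\{0\}.
\]
Then $\#S\leq20k$, and $d_S(y,y\oplus t_i)\leq2$ for all $y\in Y$ and all $i$.

In what follows, $y,y'\in Y$ and $i\in\{1,\ldots,8k\}$ are independent and uniformly distributed. For $h:Y\to\R$, write $\nabla h=h(y\oplus t_i)-h(y)$. Fourier expansion on $\Z/N$ gives
\[
\E|\nabla h|^2=\sum_{s\neq0}2(1-\lambda_s)|\hat h(s)|^2\geq\sum_{s\neq0}|\hat h(s)|^2=\tfrac12\,\E|h(y)-h(y')|^2 .
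\]
Applying this to the indicator functions of the sets $\{h>c\}$ and integrating over $c\in\R$, we get
\begin{equation}\label{L1}
\E|h(y)-h(y')|\leq2\,\E|\nabla h|\qquad\text{for all } h:Y\to\R .
\end{equation}

Suppose that $0$ is a median of $h$, and let $g=|h|^q\sgn h$. Then $0$ is a median of $g$, so it minimizes $c\mapsto\E|g(y)-c|$, and hence $\E|g(y)|\leq\E|g(y)-g(y')|$. By the mean value theorem,
\[
|\nabla g|\leq q|\nabla h|\left(|h(y)|^{q-1}+|h(y\oplus t_i)|^{q-1}\right).
\]
Now \eqref{L1} applied to $g$, followed by H\"older's inequality, yields
\[
\E|h(y)|^q\leq2\,\E|\nabla g|\leq4q\left(\E|\nabla h|^q\right)^{1/q}\left(\E|h(y)|^q\right)^{1-1/q}.
\]
Thus $\E|h(y)|^q\leq(4q)^q\,\E|\nabla h|^q$, and so $\E|h(y)-h(y')|^q\leq(8q)^q\,\E|\nabla h|^q$. The last inequality is unchanged when a constant is added to $h$, so it holds for every $h$. Integrating it over the measure space underlying $L^q$, we find that
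\begin{equation}\label{Poincare}
\E\|f(y)-f(y')\|_q^q\leq(8q)^q\,\E\|f(y\oplus t_i)-f(y)\|_q^q\leq(16q\Lambda)^q .
\end{equation}

It remains to see that many pairs are far apart. Let $T=\lfloor k/50\rfloor$. Since $\Z$ is abelian, a closed ball of radius $T$ in $(\Z,d_S)$ has at most $\binom{20k+T}T$ points. By the binomial theorem,
\[
\binom{20k+T}T\leq100^T\left(1+\tfrac1{100}\right)^{20k+T}\leq e^{k/5+5T}\leq e^{3k/10}\leq\frac N2 ,
\]
where the last step uses $k\geq2$. So $d_S(y,y')>k/50$ with probability at least $\frac12$. By \eqref{Poincare}, some such pair satisfies $\|f(y)-f(y')\|_q\leq2^{1/q}\cdot16q\Lambda\leq32q\Lambda$.
\end{proof}

\section{Proof of the main result}\label{mainProof}

\subsection{Construction of the group}

Fix $p$ and $\varphi$ as in Theorem \ref{mainThm}. For each $j\geq1$, choose an integer $L_j\geq\max(j^2,\varphi(j^2))$, and let $Q_j=\{0,\ldots,L_j\}^j$ with the $\ell^\infty$ metric. Let $(E_j,d_j)$ be the metric space $(Y,d_S)$ given by Lemma \ref{expanders} for $k=2^j$.

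We apply Lemma \ref{combine} to the following data, listed in a single sequence:
\begin{itemize}
\item for each $j$, the copy of $Q_j$ given by Lemma \ref{grids}, with scale factor $2j$;
\item for each $j$, the space $E_j$, with scale factor $j+5$.
\end{itemize}
The hypotheses hold because $3^j\leq2^{2j}$ and $20\cdot2^j\leq2^{j+5}$, and because no scale factor is used more than twice. We obtain a norm on $\Z$ whose balls grow at most exponentially.

Let $G$ be the group that Theorem \ref{embeddingThm} provides for this norm. It has a $C(p)$--$T(4)$ presentation on five generators, and $\asdim(G)\leq2$. By construction there are a constant $C\geq1$ and maps $\alpha_j:Q_j\to\langle x\rangle$ and $\beta_j:E_j\to\langle x\rangle$ such that, for all $j\geq1$, all $z,z'\in Q_j$ and all $y,y'\in E_j$,
\begin{align}
C^{-1}j\,\|z-z'\|_\infty&\leq d_G(\alpha_j(z),\alpha_j(z'))\leq Cj\,\|z-z'\|_\infty,\label{alpha}\\
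C^{-1}j\,d_j(y,y')&\leq d_G(\beta_j(y),\beta_j(y'))\leq Cj\,d_j(y,y').\label{beta}
\end{align}

\subsection{Control functions, compression and asymptotic cones}

\begin{proof}[Proof of Theorem \ref{mainThm}]
(a) Let $D$ be an $n$-dimensional control function of $G$. Given $r$, put $j=\lfloor r/(2C)\rfloor$. If $r$ is sufficiently large, then $j\geq\max(n+1,C)$ and $j^2\geq r$. Take a cover of $G$ by sets of diameter at most $D(r)$ such that each open ball of radius $r$ meets at most $n+1$ of them.

By \eqref{alpha}, the map $\alpha_j$ sends each subset of $Q_j$ of diameter at most $1$ into an open ball of radius $r$. Such a subset therefore meets the preimages of at most $n+1\leq j$ members of the cover. By Lemma \ref{Lebesgue}, one of these preimages has diameter $L_j$. Using \eqref{alpha} again,
\[
D(r)\geq C^{-1}jL_j\geq L_j\geq\varphi(j^2)\geq\varphi(r).
\]
The same chain gives $D(r)\geq L_j\geq\lfloor r/(2C)\rfloor^2$, so $D$ is not of the form $\alpha r+\beta$. Since $n$ was arbitrary, $\asdimAN(G)=\infty$.

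(b) Let $f:G\to L^q$ be $\Lambda$-Lipschitz. By \eqref{beta}, the map $f\circ\beta_j$ is $Cj\Lambda$-Lipschitz. Lemma \ref{expanders} and \eqref{beta} then give $g,g'\in G$ with
\[
d_G(g,g')\geq\frac{2^j}{50C}\qquad\text{and}\qquad\|f(g)-f(g')\|_q\leq32qC\Lambda j .
\]
Given $t\geq1$, take $j=\lceil\log_2(50Ct)\rceil$. We obtain $\rho_f(t)\leq32qC\Lambda\lceil\log_2(50Ct)\rceil$.

(c) Consider the asymptotic cone defined by a nonprincipal ultrafilter and a sequence of scales $\lambda_i\to\infty$. Since $G$ is homogeneous, we may take the base points to be the identity. Put $j_i=\lfloor\sqrt{\lambda_i}\rfloor$. For $z=(z_1,z_2,\ldots)\in\ell^\infty$, let $z^{(i)}\in\Z^{j_i}$ have coordinates
\[
z^{(i)}_s=\lfloor L_{j_i}/2\rfloor+\lfloor\lambda_iz_s/j_i\rfloor\qquad(1\leq s\leq j_i).
\]
We have $\lambda_i/j_i\sim j_i$ and $L_{j_i}\geq j_i^2$, so $z^{(i)}\in Q_{j_i}$ for all large $i$. Moreover, for $z,z'\in\ell^\infty$,
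\[
\frac{j_i}{\lambda_i}\,\|z^{(i)}-z'^{(i)}\|_\infty\longrightarrow\|z-z'\|_\infty\qquad\text{as } i\to\infty .
\]
By \eqref{alpha}, the sequence $\alpha_{j_i}(0^{(i)})^{-1}\alpha_{j_i}(z^{(i)})$ defines a point of the cone, and the resulting map from $\ell^\infty$ to the cone changes distances by a factor between $C^{-1}$ and $C$. Every separable metric space embeds isometrically in $\ell^\infty$, by Fr\'echet's embedding.
\end{proof}

The constants in the tight geodesic combing of \cite{Sledd1} do not depend on the $C'(1/6)$ presentation. Under the non-metric conditions such uniformity already fails for finite presentations.

\begin{corollary}\label{nonUniform}
For all $p$ and $n$, and every nondecreasing $\psi:\R^+\to\R^+$, there is a finite $C(p)$--$T(4)$ presentation on five generators whose group does not have $\psi$ as an $n$-dimensional control function with respect to these generators.
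\end{corollary}

\begin{proof}
Construct $G$ for $\varphi=\psi+1$, and fix $r$ and $j$ as in the proof of Theorem \ref{mainThm}(a). The upper bound in \eqref{alpha} for this $j$ is a consequence of finitely many of the relators. Let $G'$ be the group defined by these relators, which still satisfy $C(p)$--$T(4)$. The map $\alpha_j$ takes values in powers of $x$, so it lifts to $G'$. The lift satisfies the upper bound in \eqref{alpha} by the choice of relators, and the lower bound because $G'\to G$ is $1$-Lipschitz. The proof of (a) now shows that every $n$-dimensional control function $D$ of $G'$ has $D(r)\geq\psi(r)+1$.
\end{proof}

\subsection{The limit of the method}

In contrast with the control function in Theorem \ref{mainThm}(a), the compression bound in (b) cannot be made arbitrarily strong by choosing another norm on $\Z$.

\begin{proposition}\label{optimal}
Let $\|\cdot\|$ be a norm on $\Z$ whose balls grow at most exponentially. There are a Lipschitz map $f$ from $(\Z,\|\cdot\|)$ to a Hilbert space and a constant $c>0$ such that $\rho_f(t)\geq c\log t/\log\log t$ for all large $t$.
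\end{proposition}

\begin{proof}
For a probability measure $\nu$ on a countable set, let $\sqrt\nu$ denote the unit vector of $\ell^2$ whose entries are the square roots of the masses of $\nu$. By the Cauchy--Schwarz inequality, pushing two measures forward by the same map does not increase $\|\sqrt\nu-\sqrt{\nu'}\|_2$.

Fix $j\geq1$, and put $r=2^j$ and $A=\{s>0\mid\|s\|\leq r\}$. For $s\in A$, let $m_s=\lceil r/\|s\|\rceil$, and let $\nu_s$ be the probability measure on $\Z$ whose mass at $i$ is proportional to $\max(m_s-|i|,0)^2$. The function $i\mapsto\max(m_s-|i|,0)$ has squared $\ell^2$ norm at least $\frac23m_s^3$, and its difference with its translate by $1$ has squared norm $2m_s$. So translation by $1$ moves $\sqrt{\nu_s}$ by at most $2/m_s\leq2\|s\|/r$.

Let $\xi_s$, for $s\in A$, be independent random variables with laws $\nu_s$. Let $\Phi_j(n)\in\ell^2(\Z)$ be the square root of the law of $n+\sum_{s\in A}\xi_ss$. By the preceding remarks,
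\[
\|\Phi_j(n+s)-\Phi_j(n)\|_2\leq2\|s\|/r
\]
for $s\in A$. This also holds when $\|s\|>r$, since the $\Phi_j(n)$ are unit vectors. Thus $\Phi_j$ is $(2/r)$-Lipschitz. By \eqref{growth}, the sum $\sum_s\xi_ss$ always has norm at most $\sum_s(m_s-1)\|s\|\leq r2^{\kappa r}$. Hence $\Phi_j(n)$ and $\Phi_j(n')$ are orthogonal whenever $\|n-n'\|>2r2^{\kappa r}$.

The map $f(n)=\bigoplus_{j\geq1}2^jj^{-1}(\Phi_j(n)-\Phi_j(0))$ is Lipschitz, because $\sum_jj^{-2}$ converges. Given a large $t$, take the largest $j$ such that $r=2^j$ satisfies $2r2^{\kappa r}<t$. Then $r$ is comparable to $\log t$, and $\rho_f(t)\geq r/j$.
\end{proof}

Proposition \ref{optimal} concerns only a cyclic subgroup, and we do not know whether other parts of a $C(6)$ group can be harder to embed.

\begin{question}
Does every infinite finitely generated $C(6)$ or $C(4)$--$T(4)$ group admit a Lipschitz map $f$ to a Hilbert space with $\rho_f(t)\geq(\log t)^{1-o(1)}$?
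\end{question}

\end{document}
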